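\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\Qb{\overline{\Q}}\def\Qpb{\overline{\Q}_p}
\def\cB{\mathcal{B}}\def\cO{\mathcal{O}}
\def\Li{\operatorname{Li}}\def\reg{\operatorname{reg}}\def\vol{\operatorname{vol}}
\def\ord{\operatorname{ord}}\def\Gal{\operatorname{Gal}}\def\dv{\operatorname{div}}
\def\dlog{d\log}
\def\s{\sigma}\def\k{\kappa}\def\e{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{On the $p$-adic volumes of hyperbolic Dehn fillings}
\author{Claude}
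\date{Autonomous unpublished manuscript}
\begin{abstract}
The $p$-adic volume of a hyperbolic $3$-manifold is the image of its Bloch invariant under the $p$-adic regulator. It is conjectured never to vanish. We prove this, for every prime $p$, for all but finitely many Dehn fillings of any given cusp. More precisely, the number of $p$-adic embeddings of the trace field at which the volume takes a prescribed value is bounded independently of the filling and of the value.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a number field and let $\cB(k)\simeq K_3(k)\otimes\Q$ be its Bloch group with rational coefficients. By Borel's theorem, an element of $\cB(k)$ is determined by the values of the Bloch--Wigner dilogarithm at the complex places of $k$. For a prime $p$, Coleman's $p$-adic dilogarithm \cite{coleman} defines the $p$-adic regulator
$$\reg_p\colon \cB(k)\otimes\Q_p\longrightarrow k\otimes\Q_p .$$
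A long-standing conjecture, the analogue for $K_3$ of Leopoldt's conjecture, asserts that $\reg_p$ is injective (see \cite{liu}, Conjecture 1.2, and \cite{calegari}). It is not even known that $\reg_p$ is non-zero on a non-zero element of $\cB(k)$.

Hyperbolic geometry provides many such elements. By a hyperbolic $3$-manifold we mean one which is oriented, complete and of finite volume. Neumann and Yang \cite{neumann-yang} attached to such a manifold $N$ its Bloch invariant $\beta(N)\in\cB(k)$, where $k$ is the invariant trace field. It is non-zero, since its Bloch--Wigner dilogarithm is the volume of $N$. We call $\reg_p\beta(N)$ the {\em $p$-adic volume} of $N$, and write
$$\vol_\s(N)\in\Qpb$$
for its component at an embedding $\s\colon k\hookrightarrow\Qpb$. The conjecture predicts that the $p$-adic volume is never zero, but there is no positivity to explain why.

For abelian $k$, Coleman \cite{coleman} expressed the regulator by the values at $2$ of $p$-adic $L$-functions, whose non-vanishing is open. For a given field and a given prime, the regulator can be computed numerically, as in the work of Besser, Buckingham, de Jeu and Roblot \cite{bbjr}. The Dehn fillings of a cusp are out of reach of such computations, because the degrees of their trace fields tend to infinity. Their archimedean volumes have been studied in detail, from Neumann and Zagier \cite{neumann-zagier} to Jeon and Oh \cite{jeon-oh}. We know of no earlier non-vanishing theorem for their $p$-adic volumes.

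Fix a cusp of a hyperbolic $3$-manifold $N$. Let $N(s)$ be the manifold obtained by filling this cusp along a slope $s$, the other cusps being left unfilled. We consider only the slopes for which $N(s)$ is hyperbolic, which by Thurston's theorem excludes finitely many. Let $k_s$ be the invariant trace field of $N(s)$. Our main result is the following.

\begin{theorem}\label{main}
Let $N$ be a hyperbolic $3$-manifold with a chosen cusp, and let $p$ be any prime.
\begin{enumerate}
\item There is a constant $B$ such that, for every $s$ and every $\k\in\Qpb$, at most $B$ embeddings $\s\colon k_s\hookrightarrow\Qpb$ satisfy $\vol_\s(N(s))=\k$.
\item For every finite extension $E$ of $\Q_p$, the number of embeddings $\s$ such that $\vol_\s(N(s))\in E$ is bounded independently of $s$.
\item The $p$-adic volume of $N(s)$ is non-zero for all but finitely many $s$. More generally, a finite-dimensional $\Q_p$-subspace of $\Qb\otimes\Q_p$ contains $\reg_p\beta(N(s))$ for only finitely many $s$.
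\end{enumerate}
\end{theorem}

By (iii), every infinite set of slopes has an infinite subset such that $\reg_p$ is injective on the $\Q_p$-span of the corresponding Bloch invariants. We also obtain the next statement. Its first part answers the $p$-adic counterpart of Thurston's question whether all hyperbolic volumes are rationally related (\cite{thurston-bull}, Question 23).

\begin{corollary}\label{cor}
Let $p$ be any prime.
\begin{enumerate}
\item The numbers $\vol_\s(N)$, for closed hyperbolic $3$-manifolds $N$, span an infinite-dimensional $\Q_p$-subspace of $\Qpb$.
\item Let $v$ be less than $3.66\ldots$, the volume of the Whitehead link complement. Then only finitely many hyperbolic $3$-manifolds of volume at most $v$ have $p$-adic volume zero.
\end{enumerate}
\end{corollary}

Let us describe the proof. The fillings correspond to points of an algebraic curve $X$ at which $M^aL^b=1$, where $M$ and $L$ are the holonomies of a meridian and a longitude. The $p$-adic volume is a constant multiple of a function $V$ on $X$, which is an iterated integral of length two:
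$$dV=\tfrac12(\log M\,\dlog L-\log L\,\dlog M).$$
As $V$ is only locally analytic, its zeros cannot be counted directly. However, if $x'$ is close to the $q$-th Frobenius image of $x$, then
$$V(x')-q^2V(x)-\tfrac q2\bigl(\log M(x)\log L(x')-\log L(x)\log M(x')\bigr)$$
is a rigid analytic function of $(x,x')$. When $x$ is a solution of $M^aL^b=1$ and $x'$ is a Galois conjugate of it, the last term vanishes. We obtain two analytic equations on a surface, and they have boundedly many common zeros. The idea of comparing a point with its Frobenius conjugate comes from work on the Manin--Mumford problem, in particular that of Lang \cite{lang}, Buium \cite{buium} and Scanlon \cite{scanlon}.

This argument needs a bound on the ramification of the solutions. No such bound is available when a monomial in $M$ and $L$ is constant on a component of the reduction of $X$ and the slope approaches that monomial $p$-adically. In this case we show that $V$ is the sum of a bounded function and an explicit term which dominates it.

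We should also say what is not proved. Our method does not show that the finite exceptional set in Theorem \ref{main} (iii) is empty, and it does not treat several slopes tending to infinity simultaneously. The injectivity of $\reg_p$ on the whole Bloch group remains open. Liu \cite{liu} deduces from this injectivity that the hyperbolic volume is a profinite invariant, and our theorem does not suffice for that application.

The plan is as follows. In \S2, we recall the $p$-adic dilogarithm and study its behaviour under Frobenius. In \S3, we state a theorem on $p$-adic curves and reduce it to the components of a semistable model. These are treated in \S4. In \S5, we apply the result to Dehn fillings and give examples.

\section{The $p$-adic dilogarithm}

This section fixes the definition of the regulator and introduces the function of two variables on which the proof rests.

\subsection{The regulator}

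Let $\log$ be the branch of the logarithm on $\C_p^\times$ with $\log p=0$. Coleman (\cite{coleman}, \S VI; see also \cite{besser-dejeu}, \S2) constructed a locally analytic function $\Li_2$ on $\C_p-\{1\}$ such that, with
$$D(z)=\Li_2(z)+\tfrac12\log z\log(1-z)\qquad(z\neq0,1),$$
the following hold.
\begin{enumerate}
\item[(D1)] On each residue disc of the affinoid $\{|z|\le1,\ |1-z|=1\}$, the function $\Li_2$ is a convergent power series, and $d\Li_2=-\log(1-z)\,dz/z$.
\item[(D2)] The function $\Li_2(z^p)-p^2\Li_2(z)$ is rigid analytic on this affinoid.
\item[(D3)] We have $D(1-z)=D(1/z)=-D(z)$, and $D$ satisfies the five-term relation.
\item[(D4)] We have $D(\s z)=\s D(z)$ for $\s\in\Gal(\Qpb/\Q_p)$.
\end{enumerate}
In particular,
\begin{equation}\label{dD}
dD=\tfrac12\bigl(\log z\,\dlog(1-z)-\log(1-z)\,\dlog z\bigr).
\end{equation}
From now on, ``analytic'' means rigid analytic.

For a field $F$ of characteristic zero, $\cB(F)$ is the kernel of
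$$\Q[F-\{0,1\}]/(\text{five-term relations})\longrightarrow\wedge^2(F^\times\otimes\Q);\quad[z]\mapsto z\wedge(1-z).$$
For a number field $k$, we identify $k\otimes\Q_p$ with the space of Galois equivariant functions from the set of embeddings $\s\colon k\hookrightarrow\Qpb$ to $\Qpb$. By (D3) and (D4), the formula
\begin{equation}\label{reg}
\reg_p\Bigl(\sum n_j[z_j]\Bigr)=\Bigl(\sum n_jD(\s z_j)\Bigr)_\s
\end{equation}
defines a map $\cB(k)\otimes\Q_p\to k\otimes\Q_p$. It is compatible with extensions of $k$.

\begin{remark}
We take \eqref{reg} as the definition, and use nothing else about the regulator. Its relation to $K$-theory is as follows. Besser and de Jeu \cite{besser-dejeu} show that \eqref{reg} gives the syntomic regulator, up to sign, at a place where all $z_j$ and $1-z_j$ are units. Over $\Qb$, every class has such a representative at a given place, by Suslin's theorem for local rings with infinite residue field (see \cite{mirzaii}). For the comparison with the $p$-adic Borel regulator used in \cite{liu}, see Huber and Kings \cite{huber-kings}.
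\end{remark}

\subsection{Comparison with Frobenius}

Let $q>1$ be a power of $p$. For $z,z'\in\C_p-\{0,1\}$, put
$$h(z,z')=D(z')-q^2D(z)-\tfrac q2\bigl(\log z\log(1-z')-\log(1-z)\log z'\bigr).$$
By (D3), we have
\begin{equation}\label{h-sym}
h(1-z,1-z')=h(1/z,1/z')=-h(z,z').
\end{equation}
Write $\lambda=\log z'-q\log z$ and $\lambda_1=\log(1-z')-q\log(1-z)$. Expanding the definition gives
\begin{equation}\label{h-formula}
h(z,z')=\Li_2(z')-q^2\Li_2(z)+q\lambda\log(1-z)+\tfrac12\lambda\lambda_1 .
\end{equation}
All radii below are taken in $|\C_p^\times|$.

\begin{lemma}\label{h-analytic}
For $r<1$, the function $h(z,z^qw)$ extends to an analytic function on the affinoid
$$R_r=\{(z,w)\mid |z|\le1,\ |1-z|=1,\ |w-1|\le r\}.$$
In particular, it is bounded there.
\end{lemma}

\begin{proof}
We have $\lambda=\log w$ and $\lambda_1=\log\bigl((1-z^qw)/(1-z)^q\bigr)$. The last quotient differs from $1$ by at most $\max(|p|,|w-1|)$. Hence $\lambda$ and $\lambda_1$ are analytic on $R_{r'}$ for every $r'<1$. By (D1),
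$$\Li_2(z^qw)-\Li_2(z^q)+q\log w\log(1-z)=-\int_1^w\lambda_1(z,u)\,\frac{du}{u}.$$
Indeed, for fixed $z$ both sides are power series in $w-1$ with the same derivative and no constant term. The right-hand side is analytic on $R_r$, since the integrand is analytic on $R_{r'}$ for some $r'>r$. Finally, $\Li_2(z^q)-q^2\Li_2(z)$ is analytic by repeated use of (D2). The lemma now follows from \eqref{h-formula}.
\end{proof}

\section{Volume functions on curves}

Here we formulate the $p$-adic statement behind Theorem \ref{main}, and localize it on a semistable model.

\subsection{The statement}

Let $X$ be a smooth irreducible affine curve over $\Qpb$. Let $z_1,\dots,z_n$, $M$ and $L$ be functions on $X$ such that $z_j$, $1-z_j$, $M$ and $L$ are units.

\begin{assumption}\label{assumption}\
\begin{enumerate}
\item For some $c\in\Q^\times$, we have $\sum_jz_j\wedge(1-z_j)=c\,M\wedge L$ in $\wedge^2(\cO(X)^\times\otimes\Q)$.
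\item No monomial $M^aL^b$ with $(a,b)\neq(0,0)$ is constant.
\end{enumerate}
\end{assumption}

Both conditions are preserved by a monomial change of $(M,L)$ by an element of $\mathrm{SL}_2(\Z)$. By (ii), the divisors of $M$ and $L$ are linearly independent. Taking residues, we see that $\dlog M$ and $\dlog L$ are linearly independent over $\C_p$. Put
$$V(x)=c^{-1}\sum_jD(z_j(x))\qquad(x\in X(\C_p)).$$
By (i) and \eqref{dD},
\begin{equation}\label{dV}
dV=\tfrac12(\log M\,\dlog L-\log L\,\dlog M).
\end{equation}
A {\em slope} is a pair $s=(a,b)$ of coprime integers. We put
$$y_s=M^aL^b,\qquad Y_s=\{x\in X(\Qpb)\mid y_s(x)=1\}.$$

\begin{theorem}\label{local}
Under Assumption \ref{assumption}, there is a finite set $S$ of slopes with the following properties.
\begin{enumerate}
\item The cardinality of $Y_s(\k):=\{x\in Y_s\mid V(x)=\k\}$ is bounded independently of $s\notin S$ and $\k\in\Qpb$.
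\item For each finite extension $E$ of $\Q_p$, the number of $x\in Y_s$ with $V(x)\in E$ is bounded independently of $s\notin S$.
\end{enumerate}
\end{theorem}

The proof is completed in \S4.4. A number of points will be called {\em bounded} if it has a bound independent of $s$ and $\k$.

\subsection{Points in a small bidisc}

Our uniform bounds come from the following result.

\begin{theorem}[Lipshitz \cite{lipshitz}; see also Bartenwerfer \cite{bartenwerfer}]\label{fibres}
For a morphism of affinoid spaces over $\C_p$, the number of isolated points of the fibre over a $\C_p$-point has a bound independent of that point.
\end{theorem}

We apply it only to finite fibres. Recall that an affinoid space with infinitely many points has positive dimension, and so contains an {\em arc}, that is, receives a non-constant analytic map from a closed disc.

Let $Z\subset\mathbb{G}_m^2$ be the closure of the image of $(M,L)$, and let $P$ be an irreducible polynomial of Gauss norm $1$ defining it. For $\rho<1$, a {\em $\rho$-bidisc} is a set of the form
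$$\{(m,l)\mid|m/M_0-1|\le\rho,\ |l/L_0-1|\le\rho\},\qquad M_0,L_0\in\C_p^\times .$$

\begin{lemma}\label{bidisc}
For each $\rho<1$, there is a constant $B_\rho$ with the following property. For every slope $s$, every $w\in\C_p^\times$ and every $\rho$-bidisc, at most $B_\rho$ points $x\in X(\C_p)$ with $y_s(x)=w$ are mapped into that bidisc by $(M,L)$.
\end{lemma}

\begin{proof}
We may take the image of one such point as the centre $(M_0,L_0)$. For every such point, $(m,l)=(M(x)/M_0,L(x)/L_0)$ satisfies
$$Q(m,l)=0,\qquad a\log m+b\log l=0,\qquad|m-1|,\ |l-1|\le\rho,$$
where $Q$ is a multiple of $P(M_0m,L_0l)$ of Gauss norm $1$. The solution set contains no arc, because $a\,\dlog M+b\,\dlog L\ne0$, so it is finite. The equations depend analytically on $a$, $b$ and the coefficients of $Q$, which vary in a unit polydisc of fixed dimension. Theorem \ref{fibres} therefore bounds the number of solutions. Since the fibres of $X\to Z$ have bounded cardinality, the lemma follows.
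\end{proof}

\subsection{Semistable decomposition}

Choose a finite extension $K$ of $\Q_p$ over which $X$ and our functions are defined. We apply the semistable reduction theorem to the compactification of $X$, marked at the points at infinity (see \cite{bosch-lutkebohmert}, \cite{bpr}). After enlarging $K$, the set $X(\C_p)$ is the disjoint union of finitely many pieces defined over $K$, of two kinds.
\begin{itemize}
\item A {\em component} is an affinoid $U$ whose ring $\cO(U)^\circ$ of integral functions defines a smooth formal curve over $\cO_K$. Its reduction is an open subset of a smooth projective geometrically connected curve $C$. We write $|\cdot|_U$ for the supremum norm, which is multiplicative and extends to rational functions. A unit $f$ has constant absolute value on $U$.
\item An {\em annulus} is isomorphic to $\{r_0<|t|<1\}$ with $r_0\ge0$. It has two ends if $r_0>0$. If $r_0=0$, we count only the end $|t|\to1$. On an annulus, a unit of $X$ has the form
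\begin{equation}\label{unit}
f=\alpha_ft^{m_f}(1+g_f),\qquad|g_f|<1,
\end{equation}
where $g_f$ is a Laurent series without constant term.
\end{itemize}
Each end abuts a component $U$ at a point $\bar x$ of $C$. We always choose the parameter $t$ over $K$ so that $|t|\to1$ at the end under consideration. If a rational function $f$ has $|f|_U=1$ and reduction $\bar f$, then
\begin{equation}\label{end}
|f|=|t|^{\ord_{\bar x}\bar f}\quad\text{for $|t|$ close to $1$.}
\end{equation}
A subset $\{\rho\le|t|<1\}$ of the annulus is called a {\em collar} of this end.

\begin{lemma}\label{units}
There is a finite set $S$ of slopes such that $|M|=|L|=1$ on $Y_s$ for $s\notin S$.
\end{lemma}

\begin{proof}
Let $v$ be the additive valuation. Since $av(M)+bv(L)=0$ on $Y_s$, it is enough to show that $(v(M),v(L))$ maps each piece into a line through the origin. On a component this map is constant. On an annulus, consider the alternating pairing on units given by
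$$\langle f,g\rangle=v(f(x))\,m_g-m_f\,v(g(x)).$$
By \eqref{unit}, it does not depend on $x$, and it vanishes if and only if the image of $(v(f),v(g))$ lies on a line through the origin. The image of $(v(z_j),v(1-z_j))$ lies in the union of the rays spanned by $(1,0)$, $(0,1)$ and $(-1,-1)$. It is parametrized by an affine function of $v(t)$, so $\langle z_j,1-z_j\rangle=0$. Assumption \ref{assumption} (i) now gives $\langle M,L\rangle=0$.
\end{proof}

We may cut an annulus along a circle $|t|=\rho$, which becomes a new component. In this way, after enlarging $K$ again, we arrange that on each piece the condition $|M|=|L|=1$ holds either everywhere or nowhere. In the first case we call the piece {\em relevant}. The ends of a relevant annulus abut relevant components. A {\em neighbourhood} of a relevant component $U$ is the union of $U$ with one collar for each end of a relevant annulus abutting $U$.

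\begin{lemma}\label{reduction}
To prove Theorem \ref{local} (i), it suffices to find, for each relevant component $U$, a neighbourhood $W$ such that $\#(Y_s(\k)\cap W)$ is bounded for $s$ outside a finite set.
\end{lemma}

\begin{proof}
By Lemma \ref{units}, only relevant pieces need be considered. On a relevant annulus we have $m_M=m_L=0$. After its collars are removed, what remains lies in a closed annulus or a punctured closed disc. There $|g_M|$ and $|g_L|$ are at most some $\rho<1$, and Lemma \ref{bidisc} applies.
\end{proof}

\section{Counting points near a component}

Throughout this section, $U$ is a relevant component and $C$ is the associated projective curve, viewed over $\overline{\mathbb{F}}_p$. Let $\varpi$ be a uniformizer of $K$ and $q$ the cardinality of its residue field. Fix $\phi\in\Gal(\Qpb/K)$ inducing the $q$-th power map on $\overline{\mathbb{F}}_p$, and extend it to $\C_p$ by continuity.

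\subsection{The Frobenius tube}

For $x,x'\in X(\C_p)$ and a unit $f$, put
$$\ell(f)=\log f(x')-q\log f(x),\qquad H(x,x')=c^{-1}\sum_jh(z_j(x),z_j(x')).$$
By Assumption \ref{assumption} (i),
\begin{equation}\label{H}
H=V(x')-q^2V(x)-\tfrac q2\bigl(\log M(x)\log L(x')-\log L(x)\log M(x')\bigr).
\end{equation}
Choose topological generators $t_1,\dots,t_m$ of $\cO(U)^\circ$ over $\cO_K$. For $|\varpi|\le r<1$, define the affinoid
$$T_r=\{(x,x')\in U\times U\mid|t_i(x')-t_i(x)^q|\le r\ \text{ for all $i$}\}.$$
Every $f\in\cO(U)^\circ$ satisfies $|f(x')-f(x)^q|\le r$ on $T_r$.

\begin{lemma}\label{tube}
The function $H$, and the functions $\ell(f)$ for units $f$ defined over $K$, are analytic on $T_r$.
\end{lemma}

\begin{proof}
Write $f=\gamma f_0$ with $\gamma\in K^\times$ and $|f_0|=1$ on $U$. Then
\begin{equation}\label{ell}
\ell(f)=(1-q)\log\gamma+\log\bigl(f_0(x')/f_0(x)^q\bigr),
\end{equation}
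and the last quotient differs from $1$ by at most $r$. Hence $\ell(f)$ is analytic.

Let $z$ be one of the $z_j$. By \eqref{h-sym}, we may replace $z$ by $1-z$ or $1/z$, and so assume that $|z|_U\le1=|1-z|_U$. If $|z|_U=1$, then $(z(x),z(x')/z(x)^q)$ maps $T_r$ to $R_r$, and we apply Lemma \ref{h-analytic}. If $|z|_U<1$, then every term of \eqref{h-formula} is analytic, since $\lambda=\ell(z)$ and $\lambda_1=\ell(1-z)$.
\end{proof}

\begin{lemma}\label{finite}
For fixed $r$, the number of solutions in $T_r$ of
\begin{equation}\label{system}
a\,\ell(M)+b\,\ell(L)=0,\qquad H=\k'
\end{equation}
is bounded independently of the slope $(a,b)$ and of $\k'\in\C_p$.
\end{lemma}

\begin{proof}
Since $H$ is bounded on $T_r$, we may restrict $(a,b,\k')$ to a fixed polydisc. By Lemma \ref{tube} and Theorem \ref{fibres}, it is enough to show that the solution set of each system contains no arc. After a monomial change, which does not alter $H$, we may assume that $(a,b)=(1,0)$.

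Suppose that there is an arc. Along it we have $\log M(x')=q\log M(x)$. If $x$ were constant, then $x'$ would be constant too. So $x$ is not constant, and $\dlog M(x)\ne0$ on the arc. By \eqref{dV} and \eqref{H}, we have along the arc
\begin{align*}
dV(x')-q^2dV(x)&=\tfrac q2\bigl(\log M(x)\,d\ell(L)-\ell(L)\,\dlog M(x)\bigr),\\
H&=V(x')-q^2V(x)-\tfrac q2\log M(x)\,\ell(L).
\end{align*}
Therefore
$$0=dH=-q\,\ell(L)\,\dlog M(x),$$
and $\ell(L)$ vanishes as well as $\ell(M)$. It follows that $M(x')=\alpha M(x)^q$ and $L(x')=\alpha'L(x)^q$ on the arc, for some constants $\alpha$ and $\alpha'$.

The map $\psi(m,l)=(\alpha m^q,\alpha'l^q)$ thus sends infinitely many points of the irreducible curve $Z$ into $Z$, and so restricts to a self-map of $Z$. This self-map has degree $q$, because $M\circ\psi=\alpha M^q$. On the other hand, it leaves invariant the non-constant rational function $\dlog L/\dlog M$, so it has degree $1$. This is a contradiction.
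\end{proof}

\subsection{Slopes of bounded multiplicity}

Let $\bar y_s$ be the reduction of $y_s$ on $C$. We say that $s$ has {\em multiplicity at most $e$} if $\bar y_s$ is non-constant and every zero of $\bar y_s-1$ on $C$ has order at most $e$.

\begin{proposition}\label{bounded-mult}
Fix $e\ge1$ and a neighbourhood $W$ of $U$. Then $\#(Y_s(\k)\cap W)$ is bounded as $s$ runs over the slopes of multiplicity at most $e$.
\end{proposition}

\begin{proof}
By Weierstrass preparation, each residue disc of $U$ contains at most $e$ points of $Y_s$. The inertia group of $K$ preserves $Y_s$ and each residue disc. Hence a point $x\in Y_s\cap U$ has degree at most $e$ over the maximal unramified extension $K^{\mathrm{ur}}$, and the pair $(x,\phi x)$ has degree at most $e^2$. Since $|t_i(\phi x)-t_i(x)^q|<1$, this pair lies in $T_r$ with $r=|\varpi|^{1/e^2}$.

Suppose that $V(x)=\k$. Then $V(\phi x)=\phi\k$ by (D4). The relation $a\log M+b\log L=0$ holds at both $x$ and $\phi x$, so the last term of \eqref{H} vanishes. Thus $(x,\phi x)$ solves \eqref{system} with $\k'=\phi\k-q^2\k$. By Lemma \ref{finite}, $\#(Y_s(\k)\cap U)$ is bounded.

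Now consider a collar $\{\rho_1\le|t|<1\}$ of $W$. Let $\nu$ be the index of the dominant term of the Laurent series of $y_s-1$ for $|t|$ slightly less than $\rho_1$. By \eqref{end} and the Newton polygon, the collar contains at most $e-\nu$ points of $Y_s$. It remains to bound $|\nu|$.

Fix a closed subannulus containing the circle $|t|=\rho_1$ in its interior. It is mapped by $(M,L)$ into a $\rho$-bidisc, for some $\rho<1$ independent of $s$. Take a circle in this subannulus on which the $\nu$-th term strictly dominates. Choose $w\neq0$, not a critical value of $y_s$, such that $|w-1|$ is the value of $|y_s-1|$ on that circle. If $\nu\ne0$, then $y_s-w$ has exactly $|\nu|$ distinct zeros on the circle. Hence $|\nu|\le B_\rho$ by Lemma \ref{bidisc}.
\end{proof}

Define the {\em rank} of $U$ to be the rank of the group generated by the divisors of the reductions $\bar M$ and $\bar L$. If the rank is $1$, we make a monomial change so that $\bar L$ is constant and $\bar M$ is not.

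\begin{lemma}\label{mult}
If $U$ has rank $2$, then all slopes have bounded multiplicity. If $U$ has rank $1$ and $\e_0>0$ is fixed, then the slopes with $|a|>\e_0$ have bounded multiplicity. Here $|a|$ is the $p$-adic absolute value.
\end{lemma}

\begin{proof}
In both cases $\bar y_s$ is non-constant. Write $\bar y_s=u^{p^i}$, where $u$ is not a $p$-th power. Then $p^i$ divides $a\dv\bar M+b\dv\bar L$. In rank $2$, since $a$ and $b$ are coprime, $p^i$ divides a fixed non-zero $2\times2$ minor of the matrix of coefficients of the two divisors. In rank $1$, it divides $a\dv\bar M$. So $i$ is bounded in both cases.

The form $du/u$ is non-zero. Its poles are simple and lie among the zeros and poles of $\bar M$ and $\bar L$. The orders of its zeros are therefore bounded, and so are those of $u-1$ and of $\bar y_s-1=(u-1)^{p^i}$.
\end{proof}

\subsection{Slopes near a degenerate one}

Assume now that $U$ has rank $1$, with $\bar L$ constant. By \eqref{end}, there are $L_0$ with $|L_0|=1$ and $\rho_0<1$ such that
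\begin{equation}\label{L-close}
|L/L_0-1|\le\rho_0
\end{equation}
on some neighbourhood of $U$. In particular, $\log L$ is bounded there, whereas $\log M$ is not. Put
$$I=V-\tfrac12\log M\log L,\qquad\text{so that}\qquad dI=-\log L\,\dlog M .$$
Substituting into \eqref{H}, we find
\begin{equation}\label{I-frob}
I(x')-q^2I(x)=H(x,x')-\tfrac12\,\ell(M)\bigl(q\log L(x)+\log L(x')\bigr).
\end{equation}
A primitive of a bounded form is usually unbounded. The factor $q^2$ in \eqref{I-frob} prevents this here.

\begin{lemma}\label{I-bounded}
The function $I$ is bounded on a neighbourhood of $U$.
\end{lemma}

\begin{proof}
{\em Residue discs.} Let $\Delta$ be a residue disc of $U$. Choose a parameter $t$ on $\Delta$ coming from the smooth formal model over a finite unramified extension of $K$. The conjugate function $t^\phi$ is a parameter on $\phi\Delta$. For $x\in\Delta$, define $x'\in\phi\Delta$ by $t^\phi(x')=t(x)^q$. If $f\in\cO(U)^\circ$ has the expansion $\sum f_nt^n$ on $\Delta$, then
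$$f(x')=\sum\phi(f_n)\,t(x)^{qn}\equiv f(x)^q\pmod\varpi .$$
So $(x,x')\in T_{|\varpi|}$. By Lemma \ref{tube}, the right-hand side of \eqref{I-frob} is bounded on $T_{|\varpi|}$ by a constant $C_1$, which does not depend on $\Delta$.

Each $z_j$ maps $\Delta$ into one residue disc of $\mathbb{P}^1$, and the logarithm of a unit is analytic on $\Delta$. By (D1) and (D3), we can therefore write $I=\sum_{n\ge0}I_nt^n$ on $\Delta$. By (D4), $I(x')=\sum\phi(I_n)t(x)^{qn}$. Taking the coefficient of $t^{qn}$ in \eqref{I-frob} gives $|\phi(I_n)-q^2I_{qn}|\le C_1$, hence
\begin{equation}\label{recursion}
|I_n|\le\max\bigl(C_1,\ |q|^2|I_{qn}|\bigr).
\end{equation}
For $n=0$, this gives $|I_0|\le C_1$. The function $t\,dI/dt=-\log L\cdot(t/M)\,dM/dt$ is bounded, so $|nI_n|\le C_2$ for all $n$, with some constant $C_2$. For $n\ne0$, applying \eqref{recursion} $i$ times yields
$$|I_n|\le\max\bigl(C_1,\ |q|^iC_2/|n|\bigr).$$
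Letting $i\to\infty$, we get $|I_n|\le C_1$. Thus $|I|\le C_1$ on $\Delta$, and so on all of $U$.

{\em Ends.} Consider an end of a relevant annulus abutting $U$, with parameter $t$. For $|t(x)|$ close to $1$, define $x'$ by $t(x')=t(x)^q$. We claim that the right-hand side of \eqref{I-frob} is bounded near the end.

Let $f_0$ be a unit over $K$ with $|f_0|_U=1$, written as in \eqref{unit}. Then $\alpha_{f_0}\in\cO_K^\times$. The part of $g_{f_0}$ of positive degree has coefficients in $\cO_K$, and the part of negative degree is bounded by a constant less than $1$ on any collar. Hence there is $r<1$ such that
$$|f_0(x')/f_0(x)^q-1|\le r$$
near the end. By \eqref{ell}, $\ell(f)$ is bounded near the end for each unit $f$ over $K$.

Next let $z$ be one of the $z_j$. Suppose that $|z|_U=|1-z|_U=1$. At each $x$, one of the three functions $f_0=z$, $1-z$, $1/z$ satisfies $|f_0(x)|\le1=|1-f_0(x)|$. So $h(z(x),z(x'))$ is bounded by \eqref{h-sym} and Lemma \ref{h-analytic}. In the remaining case we may assume by \eqref{h-sym} that $|z|_U<1$. Then $|z|$ is bounded by a constant less than $1$ near the end, and every term of \eqref{h-formula} is bounded. This proves the claim.

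Near the end, each $z_j$ takes values in one residue disc of $\mathbb{P}^1$. By (D1), (D3) and \eqref{unit}, we have $I=G_0+G_1\log t$ with $G_0$ and $G_1$ analytic. Note that $\log t$ is unbounded on every circle $|t|=\rho$, whereas an analytic function is bounded on it. As $dI$ is analytic, it follows that $dG_1=0$, so $G_1$ is a constant. The coefficient of $\log t$ in $I(x')-q^2I(x)$ is then $(q-q^2)G_1$, and the claim forces $G_1=0$.

Thus $I=\sum_{n\in\Z}I_nt^n$ near the end. By the claim, \eqref{recursion} holds for all $n\in\Z$ with a suitable $C_1$, and as before we deduce that $|I_n|\le C_1$. So the part of $I$ of non-negative degree is bounded. The part of negative degree is bounded on any collar on which it converges. Since there are finitely many ends, the lemma is proved.
\end{proof}

\begin{proposition}\label{degenerate}
There are $\e_0>0$ and a neighbourhood $W$ of $U$ such that $\#(Y_s(\k)\cap W)$ is bounded as $s=(a,b)$ runs over the slopes with $0<|a|\le\e_0$.
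\end{proposition}

\begin{proof}
Choose $W$ on which \eqref{L-close} holds and $|I|\le C_1$. Write $P(m,l)=\sum_{i=0}^dP_i(l)m^i$. The $P_i$ have no common zero, because $P$ is irreducible and $L$ is not constant. Hence there is $\delta>0$ such that $P(m,l_1)$, as a polynomial in $m$, has Gauss norm at least $\delta$ whenever $|l_1|\le1$. Fix
$$0<\e<\min\bigl(\delta,\ \rho_0,\ |p|^{1/(p-1)}\bigr),\qquad\e_0=\min(|p|,\ \e^2/C_1).$$

Let $0<|a|\le\e_0$, so that $|b|=1$. On $Y_s$ we have $\log M=-(b/a)\log L$, and therefore
$$V=I-\frac{b}{2a}(\log L)^2 .$$
If $x_1$ and $x_2$ belong to $Y_s(\k)\cap W$, it follows that
$$\bigl|(\log L(x_1))^2-(\log L(x_2))^2\bigr|\le C_1|a|\le\e^2 .$$
So the values of $\log L$ on $Y_s(\k)\cap W$ lie in two discs of radius $\e$. The logarithm has finite kernel on the group $\{|w-1|\le\rho_0\}$, and it maps $\{|w-1|\le\e\}$ onto $\{|w|\le\e\}$. By \eqref{L-close}, the values of $L$ lie in a bounded number of discs of radius $\e$.

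Let $l_1$ be the centre of one of these discs, and let $x\in W$ satisfy $|L(x)-l_1|\le\e$. Since $|M(x)|=1$, we have $|P(M(x),l_1)|\le\e$. If $\mu_i$ are the roots of $P(m,l_1)$, then dividing by the Gauss norm gives
$$\prod_i\frac{|M(x)-\mu_i|}{\max(1,|\mu_i|)}\le\frac\e\delta<1 .$$
Hence $M(x)$ is within $(\e/\delta)^{1/d}$ of one of these roots, of which there are at most $d$. We conclude that $(M,L)$ maps $Y_s(\k)\cap W$ into a bounded number of $\rho$-bidiscs, with $\rho=\max(\e,(\e/\delta)^{1/d})$. Lemma \ref{bidisc} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

For (i), we check the condition of Lemma \ref{reduction}. If $U$ has rank $0$, then $\bar M$ and $\bar L$ are constant. Some neighbourhood of $U$ is then mapped into a single $\rho$-bidisc, and Lemma \ref{bidisc} applies. If $U$ has rank $2$, we use Lemma \ref{mult} and Proposition \ref{bounded-mult}. If $U$ has rank $1$, take $\e_0$ and $W$ from Proposition \ref{degenerate}, which treats the slopes with $0<|a|\le\e_0$. Lemma \ref{mult} and Proposition \ref{bounded-mult} treat those with $|a|>\e_0$, and we add the slopes with $a=0$ to $S$. This proves (i). Let $B$ be the resulting bound.

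For (ii), we may assume that $E\supset K$. If $x\in Y_s$ and $V(x)\in E$, then by (D4) all conjugates of $x$ over $E$ lie in $Y_s(V(x))$. So $x$ has degree at most $B$ over $E$. The extensions of $E$ of degree at most $B$ generate a finite extension $E'$. By Lemma \ref{units}, $(M(x),L(x))$ lies in the compact set $(\cO_{E'}^\times)^2$, which is covered by finitely many $|p|$-bidiscs. We conclude by Lemma \ref{bidisc}. \qed

\section{Dehn fillings}

It remains to place the Dehn fillings on a curve satisfying Assumption \ref{assumption}. We collect the known facts that are needed, deduce the results of the introduction, and end with two examples.

\subsection{The deformation curve}

Let $N$ be a hyperbolic $3$-manifold with a chosen cusp. Fix a meridian and a longitude of this cusp, so that its slopes are written $s=(a,b)$, up to sign.

\begin{proposition}[Thurston, Neumann--Zagier, Neumann--Yang]\label{curve}
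There are a smooth irreducible curve $X\subset(\mathbb{A}^1-\{0,1\})^n$ over $\Qb$, with coordinates $z_j$, and units $M$, $L$ on $X$, which satisfy the two conditions of Assumption \ref{assumption}. For all but finitely many $s$, there is a point $x_s\in X(\Qb)$ with $y_s(x_s)=1$ such that:
\begin{enumerate}
\item $\beta(N(s))=\sum_j[z_j(x_s)]$ in $\cB(\Qb)$;
\item $\Q\bigl(M(x_s)+M(x_s)^{-1}\bigr)\subset k_s\subset\Q(x_s)$;
\item $M(x_s)\ne1$, and $M(x_s)\to1$ in $\C$ as $a^2+b^2\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The manifold $N$ has an ideal triangulation whose tetrahedra, some possibly flat, have shapes $z^0\in(\C-\{0,1\})^n$ in the complete structure \cite{petronio-porti}. The holonomies $M_i$, $L_i$ of the cusps are, up to sign, monomials in the $z_j$ and $1-z_j$. Let $M=M_1$ and $L=L_1$ belong to the chosen cusp. Consider the algebraic set over $\Q$ defined by the edge equations and by $M_i=L_i=1$ for $i>1$.

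A point of this set near $z^0$ amounts to a deformation of the holonomy representation, up to conjugacy, which keeps the other cusps parabolic, together with a fixed point for each cusp. By the Dehn filling theorem (\cite{thurston-notes}, \S5.8; \cite{neumann-zagier}; \cite{boileau-porti}, Appendix B), these data are parametrized by the complex logarithm $u$ of $M$ in a disc about $0$. The complex logarithm of $L$ is $v(u)=\tau u+O(u^3)$ with $\tau\notin\R$. For all but finitely many $s$, the holonomy of $N(s)$ corresponds to the point $x_s$ at which $au+bv(u)=2\pi i$, and these points tend to $z^0$.

Let $X$ be the smooth part of the irreducible curve containing this disc. Since $\tau\notin\R$, Assumption \ref{assumption} (ii) holds, and so $x_s$ is algebraic. Property (iii) is clear. Neumann and Yang \cite{neumann-yang} show that $\beta(N(s))$ can be computed from the deformed shapes, which is (i). The field $k_s$ is generated by the traces of the squares of the elements of the holonomy group (see \cite{maclachlan-reid}, Chapter 3). This group is conjugate into $\mathrm{PGL}_2(\Q(x_s))$, and the square of the meridian has trace $M+M^{-1}$. This gives (ii).

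Finally, give $\Q^{2n}$ the symplectic basis $e_j,f_j$, and map it to $\cO(X)^\times\otimes\Q$ by $e_j\mapsto z_j$, $f_j\mapsto1-z_j$. Let $R$ be the span of the exponent vectors of the edge equations, and let $m_i$, $l_i$ be the exponent vectors of $M_i$, $L_i$. By \cite{neumann-zagier}, \S2, the subspace $R$ is isotropic, and the $m_i$ and $\pm l_i/2$ form a symplectic basis of $R^\perp/R$. Hence
$$\sum_je_j\wedge f_j=\pm\tfrac12\sum_im_i\wedge l_i\quad\text{in }\wedge^2(\Q^{2n}/R).$$
Our map kills $R$, and also $m_i$ and $l_i$ for $i>1$. So Assumption \ref{assumption} (i) holds with $c=\pm1/2$.
\end{proof}

The next lemma is due to Hodgson and to Long and Reid \cite{long-reid}.

\begin{lemma}\label{degree}
For each $d$, there are only finitely many $s$ with $[k_s:\Q]\le d$.
\end{lemma}

\begin{proof}
If a curve in $\mathbb{G}_m^2$ over $\Qb$ is not a translate of a subtorus, then its points with multiplicatively dependent coordinates have bounded height (\cite{bmz}, Theorem 1). So the numbers $M(x_s)$ have bounded height. By Proposition \ref{curve} (iii), each of them occurs for finitely many $s$ only. The lemma follows from Northcott's theorem and Proposition \ref{curve} (ii).
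\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Any finite set of slopes may be ignored. As $\tilde\s$ runs over the embeddings $\Qb\hookrightarrow\Qpb$, the curve $X$ of Proposition \ref{curve} has only finitely many conjugates $\tilde\s X$, and Theorem \ref{local} applies to each of them. Extend every embedding $\s$ of $k_s$ to some $\tilde\s$. By Proposition \ref{curve} (i), the point $\tilde\s x_s$ belongs to the set $Y_s$ of the curve $\tilde\s X$ and satisfies
$$\vol_\s(N(s))=c\,V(\tilde\s x_s).$$
Distinct $\s$ give distinct points, because $k_s\subset\Q(x_s)$. So (i) and (ii) follow from the two parts of Theorem \ref{local}.

A finite-dimensional $\Q_p$-subspace of $\Qb\otimes\Q_p$ lies in $F\otimes\Q_p$ for some number field $F$. Let $E$ be the finite extension of $\Q_p$ generated by all the images of $F$. If $\reg_p\beta(N(s))$ belongs to the subspace, then $\vol_\s(N(s))\in E$ for every $\s$. By (ii), $[k_s:\Q]$ is then bounded, and Lemma \ref{degree} leaves finitely many $s$. This proves (iii).
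\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A finite-dimensional $\Q_p$-subspace of $\Qpb$ lies in a finite extension $E$. So (i) follows from Theorem \ref{main} (ii) and Lemma \ref{degree}, applied to a manifold with one cusp.

Suppose that there are infinitely many exceptions in (ii). By the theorem of J{\o}rgensen and Thurston (\cite{thurston-notes}, Chapters 5 and 6), infinitely many of them are Dehn fillings of a single manifold $N$, and their volumes tend to that of $N$. So $N$ has volume at most $v$. Agol \cite{agol} proved that the Whitehead link complement has the least volume among manifolds with two cusps. Since filling decreases volume, $N$ has exactly one cusp. This contradicts Theorem \ref{main} (iii).
\end{proof}

\subsection{Examples}

\begin{example}
For the complement of the figure-eight knot, Thurston's equations \cite{thurston-notes} are
$$z(1-z)w(1-w)=1,\qquad M=w(1-z),\qquad L=z^2(1-z)^2 .$$
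One checks directly that $z\wedge(1-z)+w\wedge(1-w)=-\frac12M\wedge L$. For every prime $p$, all but finitely many surgeries on this knot therefore have non-zero $p$-adic volume $D(z)+D(w)$. The number of embeddings at which it vanishes is bounded in terms of $p$ alone.
\end{example}

\begin{example}
Theorem \ref{local} also applies when no manifold is given. Take $X=\mathbb{A}^1-\{0,1\}$, $M=z$ and $L=1-z$. For each $p$ we obtain a constant $B$ such that, for all coprime $a$ and $b$, Coleman's dilogarithm takes each value at most $B$ times on the solutions of
$$z^a(1-z)^b=1.$$
Each solution $z$ defines an element $[z]$ of $\cB(\Q(z))$, and $\reg_p[z]\neq0$ as soon as $z$ has degree greater than $B$ over $\Q$.
\end{example}

\end{document}
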